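\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vt}{\vartheta}

\begin{document}
\title[The singular part of the field in anisotropic media]{The singular part of the electric field between perfect conductors in anisotropic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two convex perfect conductors at distance $\delta$ in a medium governed by the Finsler Laplacian. In every dimension we determine the electric field, up to an error which stays bounded as $\delta\to0$, by means of one scalar equation. In the plane we find that the maximal field is $C_*\delta^{-1/2}+C_1\log(1/\delta)+C_2\log\log(1/\delta)+O(1)$, with explicit coefficients. The logarithms are a nonlinear effect: they are absent from all configurations only if the norm comes from a scalar product.
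\end{abstract}
\maketitle

\section{Introduction}
The electric field in the gap between two perfect conductors generally blows up as the width $\delta$ of the gap tends to zero. When the anisotropy of the background is described by a norm, the leading term of the blow-up is known. The purpose of this paper is to determine the whole unbounded part of the field.

\subsection{Gradient estimates for the conductivity problem}
For the Laplacian and uniformly convex inclusions in $\R^N$, the generic size of the field is
\[
\Phi_N(\delta)=\delta^{-1/2}\ \ (N=2),\qquad (\delta|\log\delta|)^{-1}\ \ (N=3),\qquad \delta^{-1}\ \ (N\ge4),
\]
see \cite{AKL,BLY}. In the plane the singular part of the potential $u_\delta$ was isolated in \cite{KLY} for discs and in \cite{ACKLY} for convex inclusions. For $C^{3,1}$ inclusions in a bounded planar domain, \cite[Theorem 1.2]{LLY} gives
\begin{equation}\label{linear}
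\|\nabla u_\delta\|_{L^\infty}=C_*\delta^{-1/2}+O(1).
\end{equation}
These results use superposition. For the $p$-Laplacian, two-sided bounds go back to Gorb and Novikov \cite{GN}, and the leading term was found by Dong, Yang and Zhu \cite{DYZ}.

\subsection{The anisotropic conductivity problem}
Let $H$ be a norm in $\R^N$, $N\geq2$, of class $C^3(\R^N\setminus\{0\})$, with dual norm $H_0$. We set
\[
A=\tfrac12\nabla H^2,\qquad a=\tfrac12\nabla^2H^2,\qquad \Delta_Hu=\dv A(\nabla u),
\]
and we assume that $a$ is positive definite. Let $\Omega$ be a bounded $C^2$ domain and $\varphi\in C^2(\overline\Omega)$. Let $D_0^1,D_0^2\Subset\Omega$ be convex $C^2$ domains whose closures meet only at the origin $O$, and let $\nu_0$ be the unit normal at $O$ pointing into $D^1_0$. The sets
\[
D^1_\delta=D^1_0+\tfrac\delta2\nabla H(\nu_0),\qquad D^2_\delta=D^2_0-\tfrac\delta2\nabla H(\nu_0)
\]
are at $H_0$-distance $\delta$. We write $\Omega_\delta=\Omega\setminus\overline{D^1_\delta\cup D^2_\delta}$. For $\delta>0$ the potential solves
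\begin{equation}\label{P}
\begin{cases}
\Delta_Hu_\delta=0&\text{in }\Omega_\delta,\\
u_\delta=\UU^i_\delta&\text{in }\overline{D^i_\delta},\ i=1,2,\\
\int_{\partial D^i_\delta}A(\nabla u_\delta)\cdot\nu=0&i=1,2,\\
u_\delta=\varphi&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\nu$ is the outward normal and the constants $\UU^i_\delta$ are unknown. Equivalently, $u_\delta$ minimizes $\int_\Omega H(\nabla u)^2$ among the functions which equal $\varphi$ on $\partial\Omega$ and are constant in each inclusion. We denote by $u_0$ the minimizer for $\delta=0$ when both inclusions are required to have the same potential, and we set
\[
\RR_0=\int_{\partial D^1_0}A(\nabla u_0)\cdot\nu .
\]

Ciraolo and Sciammetta \cite[Theorem 1.1]{CS1} studied \eqref{P} for two Wulff shapes. Their theorem places $\|\nabla u_\delta\|_{L^\infty}$ between $(1\pm\epsilon)C_*\Phi_N(\delta)+o(\Phi_N(\delta))$, with $C_*$ proportional to $\RR_0$; see \cite{CS2} for the Finsler $p$-Laplacian. As pointed out in \cite{DYZ}, for $N\ge4$ the limit of $u_\delta$ may take different values in the two inclusions, and their difference must then replace $\RR_0$.

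The strongest result that we know is due to Li, Li and Zhang \cite[Theorem 1.1, Corollary 1.2]{LLZ}. For the Finsler $p$-Laplacian and nondegenerate contact, they express $\nabla u_\delta$ with bounded remainder in terms of the unknown $\UU^1_\delta-\UU^2_\delta$, and they find the leading term of this unknown. For \eqref{P} this gives the maximal field up to an error $o(\Phi_N(\delta))$. To reduce the error to $O(1)$ one needs $\UU^1_\delta-\UU^2_\delta$ up to $O(\delta)$, and this is what we obtain.

\subsection{Main results}
Linear changes of variables with determinant one preserve the form of the problem, the values of $H(\nabla u)$ and the fluxes. As in \cite{LLZ}, we use one to make the current at the contact point vertical. Thus we assume
\begin{equation}\label{normal}
D^1_0\subset\{x_N>0\},\quad D^2_0\subset\{x_N<0\},\quad H(e_N)=1,\quad \nabla H(e_N)=e_N .
\end{equation}
Write $x=(x',x_N)$ and fix a small $r_0>0$. For $|x'|\le 2r_0$ the facing parts of $\partial D^i_0$ are graphs $x_N=f_i(x')$. We put $h=f_1-f_2$, $h_\delta=h+\delta$ and, for $\delta\ge0$,
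\begin{gather*}
\NN_\delta(r)=\{|x'|<r,\ f_2-\tfrac\delta2<x_N<f_1+\tfrac\delta2\},\qquad \NN_\delta=\NN_\delta(r_0),\\
s=\frac{x_N-f_2+\delta/2}{h_\delta}\quad\text{in }\NN_\delta,\qquad
\CC(\delta)=\int_{|x'|<r_0}\frac{dx'}{h_\delta}.
\end{gather*}
Fix a function $v$ which is locally Lipschitz away from $O$, vanishes near $\partial\Omega$, and equals $1$ in $D^1_0$, $0$ in $D^2_0$ and $s$ in $\NN_0$.

We now force a potential difference $t\in\R$ on the \emph{touching} conductors. There is exactly one $u^t$ with $u^t-tv\in W^{1,2}(\Omega)$ such that, for some constant $U$,
\begin{equation}\label{Pt}
\begin{cases}
\Delta_Hu^t=0\ \text{ in }\Omega_0,\qquad u^t=U+t\ \text{ in }D^1_0,\qquad u^t=U\ \text{ in }D^2_0,\\
u^t=\varphi\ \text{ on }\partial\Omega,\qquad \int_{\partial\Omega}A(\nabla u^t)\cdot\nu=0 .
\end{cases}
\end{equation}
Its energy may be infinite, but the renormalized flux
\begin{equation}\label{defR}
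\RR(t)=\lim_{r\to0}\Big\{\int_{\partial D^1_0\setminus\partial\NN_0(r)}A(\nabla u^t)\cdot\nu+t\int_{r<|x'|<r_0}\frac{dx'}{h}\Big\}
\end{equation}
is finite and continuous in $t$ (see Section \ref{sec3}). Notice that $u^0=u_0$ and $\RR(0)=\RR_0$.

\begin{theorem}\label{thm1}
Let $N\ge2$ and $M=1+\operatorname{osc}_{\partial\Omega}\varphi$. For all small $\delta>0$ the equation
\begin{equation}\label{scalar}
\CC(\delta)\,T=\RR(T)
\end{equation}
has a solution in $[-M,M]$, and every such solution $T_\delta$ satisfies
\[
\UU^1_\delta-\UU^2_\delta=T_\delta+O(\delta),\qquad \|H(\nabla u_\delta)\|_{L^\infty(\Omega_\delta)}=\frac{|T_\delta|}{\delta}+O(1).
\]
Moreover $\nabla u_\delta-T_\delta\nabla s$ in $\NN_\delta$, and $\nabla u_\delta$ outside $\NN_\delta$, are bounded uniformly in $\delta$. The maximal field stays bounded if $\RR_0=0$, and it tends to infinity otherwise.
\end{theorem}

The contact may be degenerate here. In the original coordinates the maximum of the Euclidean length $|\nabla u_\delta|$ is $|T_\delta|/(H(\nu_0)\delta)+O(1)$, so all our formulas apply to it after division by $H(\nu_0)$.

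In the plane, \eqref{scalar} can be solved explicitly to the required precision. Let $B_H=\{H<1\}$, and let $\vt(\xi)$ be twice the area of the sector of $B_H$ swept clockwise from $e_2$ to $\xi$, that is,
\[
d\vt=\frac{\xi_2\,d\xi_1-\xi_1\,d\xi_2}{H(\xi)^2},\qquad \vt(e_2)=0 .
\]
A half turn increases $\vt$ by $\beta=|B_H|$, and $a$ is a $\beta$-periodic function of $\vt$. Set $\alpha(\vt)=\int_0^\vt a$, so that $\alpha(\beta)=\int_{B_H}a\,d\xi$, and define
\begin{gather}
\lambda=\alpha_{22}(\beta),\qquad \mu=\alpha_{12}(\beta),\qquad \gamma=\frac1\lambda\int_0^\beta\alpha_{12}\,a_{22}\,d\vt-\frac\mu2,\notag\\
b_1=\frac1\beta-\frac1\lambda,\qquad b_2=\frac{2(\lambda-\beta)}{\beta^2}+\frac{4\gamma}{\lambda}.\label{b12}
\end{gather}
These numbers depend only on $H$ and $\nu_0$. We shall see that, close to $O$, the vector $\nabla u_0$ does not vanish and makes $k_+\ge1$ half turns across the gap to the right of $O$, and $k_-\ge1$ half turns to the left of $O$.

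\begin{theorem}\label{thm2}
Let $N=2$, let the inclusions be of class $C^3$ with $\kappa=h''(0)/2>0$, and let $\RR_0\ne0$. Then
\[
\frac{\|H(\nabla u_\delta)\|_{L^\infty(\Omega_\delta)}}{|\RR_0|}
=\frac1{\delta\,\CC(\delta)}-\frac{\kappa}{\pi^2}\Big(\frac1{k_+}+\frac1{k_-}\Big)\Big(\frac{b_1}{2}\log\frac1\delta+b_2\log\log\frac1\delta\Big)+O(1).
\]
The first term on the right is $\sqrt\kappa/(\pi\sqrt\delta)+o(|\log\delta|)$. It is $\sqrt\kappa/(\pi\sqrt\delta)+O(1)$ if the inclusions are of class $C^{3,\sigma}$ for some $\sigma>0$.
\end{theorem}

Wulff shapes are of class $C^3$ and uniformly convex, so both theorems cover the setting of \cite{CS1}. In the original coordinates,
\[
b_1=\frac1{|B_H|}\Big(1-\frac{H(\nu_0)^2}{\overline H(\nu_0)^2}\Big),\qquad \overline H(\xi)^2=\frac1{|B_H|}\int_{B_H}a(\eta)\xi\cdot\xi\,d\eta ,
\]
where $\overline H$ is, up to normalization, the averaged Riemannian norm of \cite{MRTZ}. If $H$ comes from a scalar product, then $b_1=b_2=0$ and we recover \eqref{linear}. Otherwise $H\ne\overline H$, so $b_1\ne0$ for an open set of directions $\nu_0$. For smooth $\Omega$ the datum $\varphi=\nu_0\cdot x$ gives $\RR_0>0$, by \cite[Corollary 1.4]{LLZ}. Hence \emph{formula \eqref{linear} fails, for some pair of Wulff shapes, for every admissible norm which does not come from a scalar product}. Appendix \ref{app} shows that $b_1$ and $b_2$ can have either sign.

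In higher dimensions Theorem \ref{thm1} has the following consequence.

\begin{corollary}\label{cor}
Let $N\ge3$, let the inclusions be of class $C^3$ with $Q=\nabla^2h(0)>0$, and let $\RR_0\ne0$. If $N=3$, then
\[
\|H(\nabla u_\delta)\|_{L^\infty(\Omega_\delta)}=\frac{|\RR_0|}{\delta}\Big(\frac{2\pi|\log\delta|}{\sqrt{\det Q}}+O(\log\log|\log\delta|)\Big)^{-1}.
\]
If $N\ge4$, then $\CC(0)T=\RR(T)$ has a unique solution $T_0\neq0$, the number $\mathcal K=\CC(0)-\RR'(T_0)$ exists and is positive, and
\[
\frac{\|H(\nabla u_\delta)\|_{L^\infty(\Omega_\delta)}}{|T_0|}=\frac1\delta+
\begin{cases}
\dfrac{2^{5/2}\pi^2+o(1)}{\mathcal K\sqrt{\det Q}}\,\delta^{-1/2}&N=4,\\[2ex]
\dfrac{4\pi^2+o(1)}{\mathcal K\sqrt{\det Q}}\,|\log\delta|&N=5,\\[1ex]
O(1)&N\ge6.
\end{cases}
\]
\end{corollary}

Thus the formula with bounded remainder is explicit for $N=2$ and $N\ge6$. For $N=3,4,5$ we obtain it only in the implicit form \eqref{scalar}. We do not treat the Finsler $p$-Laplacian with $p\ne2$.

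To prove Theorem \ref{thm1} we transport $u^t$ to $\Omega_\delta$ by stretching the gap, and we show that the transported function almost solves \eqref{P} when $t$ solves \eqref{scalar}. Theorem \ref{thm2} requires the behaviour of $\RR$ at $t=0$. Since $\nabla u_0$ decays like $e^{-c/|x'|}$, a small difference $t$ dominates only where $|x'|\lesssim1/\log(1/|t|)$. Further out the medium responds through the matrix $a(\nabla u_0)$, which varies across the gap. We compute this response by using $\vt(\nabla u_0)$ and $\log H(\nabla u_0)$, a Finsler form of the classical hodograph variables (compare \cite{IM} for the $p$-Laplacian).

Section \ref{sec2} collects notation and known estimates. Section \ref{sec3} contains the uniform gradient bounds, and Theorem \ref{thm1} is proved in Section \ref{sec4}. In Section \ref{sec5} we describe $u_0$ in a planar cusp. Sections \ref{sec6} and \ref{sec7} contain the proofs of Theorem \ref{thm2} and Corollary \ref{cor}. Two elementary computations are left to the Appendix.

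\section{The Finsler Laplacian and the neck}\label{sec2}
The positive constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, never depend on $\delta$ or $t$.

\medskip
\emph{About the norm.} The matrix $a$ is even, $0$-homogeneous and $C^1$ away from the origin; we put $a(0)=I$. We have $a(\xi)\xi=A(\xi)$, $A(t\xi)=tA(\xi)$ for $t\in\R$, and
\begin{gather}
(A(\xi)-A(\eta))\cdot(\xi-\eta)\ge c|\xi-\eta|^2,\qquad |A(\xi)-A(\eta)|\le C|\xi-\eta|,\label{mon}\\
|a(\xi+\eta)-a(\xi)|\le C\min\{1,|\eta|/|\xi|\}\qquad(\xi\neq0).\label{lipa}
\end{gather}
Consequently
\begin{equation}\label{taylor}
\begin{split}
|A(\xi+\eta)-A(\xi)-a(\xi)\eta|&\le C|\eta|^2/|\xi|,\\
|A(\xi+\eta)-A(\xi)-A(\eta)|&\le C\min\{|\xi|,|\eta|\}.
\end{split}
\end{equation}

\emph{Regularity.} We use the following standard estimate \cite{GG,Lie}. Differentiability in $\eta$, which is assumed there, is removed by mollification.

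\begin{theorem}\label{reg}
Let $G$ be a $C^2$ domain and let $B_{1/2}\subset B_1$ be concentric balls of radii $1/2$ and $1$. Let $\mathcal B(y,\eta)$ satisfy \eqref{mon} in $\eta$, with $\mathcal B(y,0)=0$ and $|\nabla_y\mathcal B(y,\eta)|\le C|\eta|$. If $z\in W^{1,2}(G\cap B_1)$ solves $\dv\mathcal B(y,\nabla z)=f$ and $z=z_0$ on $\partial G\cap B_1$, then for some $\sigma\in(0,1)$
\[
\|z\|_{C^{1,\sigma}(G\cap B_{1/2})}\le C\big(\|z\|_{L^2(G\cap B_1)}+\|f\|_{L^\infty}+\|z_0\|_{C^2}\big).
\]
Here $\sigma$ and $C$ depend only on $N$, the structure constants and the $C^2$ bounds of $\partial G$.
\end{theorem}

\emph{The neck.} We call \emph{faces} the upper and lower parts of $\partial\NN_\delta$. In $\NN_\delta$ we have
\[
\nabla s=\frac{n}{h_\delta},\qquad n=(-g,1),\qquad g=s\nabla f_1+(1-s)\nabla f_2 .
\]
Since $f_1$ and $-f_2$ are nonnegative and $C^2$, we have $|\nabla f_i|^2\le C|f_i|\le Ch$. Hence \eqref{normal} gives
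\begin{equation}\label{An}
|g|+|\nabla h|\le C\sqrt h,\qquad A(n)=e_N+O(\sqrt h),\qquad A(n)\cdot n=1+O(h).
\end{equation}
We shall often use that $\int_{\NN_\delta}h_\delta^{-1}dx\le C$ and $\int_{\NN_\delta}h_\delta^{-2}dx=\CC(\delta)$.

\medskip
\emph{Opening the gap.} Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\overline{D^1_0\cup D^2_0\cup\NN_0}$, and put
\[
\zeta=v-\chi/2,\qquad \Psi_\delta(x)=x+\delta\,\zeta(x)e_N .
\]
For small $\delta$ this map is increasing on vertical lines and is the identity near $\partial\Omega$. It sends $D^i_0$ onto $D^i_\delta$, and it sends $\NN_0$ onto $\NN_\delta\setminus\{x'=0\}$ preserving $x'$ and $s$. Outside the neck, $\nabla\Psi_\delta=I+O(\delta)$. Therefore $v_\delta=v\circ\Psi_\delta^{-1}$ equals $s$ in $\NN_\delta$, and its gradient is uniformly bounded elsewhere. By \eqref{An},
\begin{equation}\label{S}
\|A(\nabla v_\delta)-S_\delta\|_{L^2(\Omega)}\le C,\qquad\text{where}\quad S_\delta=\mathbf 1_{\NN_\delta}\frac{e_N}{h_\delta}.
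\end{equation}

\section{Uniform bounds for the gradient}\label{sec3}
For $\delta\ge0$ let $X_\delta$ be the space of $\phi\in W^{1,2}_0(\Omega)$ which take one and the same constant value in $D^1_\delta$ and $D^2_\delta$. For such $\phi$, the integral of $S_\delta\cdot\nabla\phi$ on almost every vertical segment of the neck vanishes. Let $\varphi_0\in C^2(\overline\Omega)$ equal $\varphi$ on $\partial\Omega$ and vanish near the inclusions. Given $t\in\R$, consider the problem
\begin{equation}\label{weak}
w\in\varphi_0+X_\delta,\qquad \int_\Omega\big(A(t\nabla v_\delta+\nabla w)-tS_\delta\big)\cdot\nabla\phi=0\quad\text{for all }\phi\in X_\delta .
\end{equation}
By \eqref{mon} and \eqref{S} the field in brackets lies in $L^2$, and the Browder--Minty theorem gives a unique solution $w=w^t_\delta$.

For $\delta>0$ we have $u_\delta=t_\delta v_\delta+w^{t_\delta}_\delta$, with $t_\delta=\UU^1_\delta-\UU^2_\delta$. Truncation at $\min_{\partial\Omega}\varphi$ and $\max_{\partial\Omega}\varphi$ does not increase the energy, so $|t_\delta|\le M-1$. For $\delta=0$, the elements of $X_0$ which are constant near $O$ are dense, because a point has zero capacity. Hence \eqref{weak} is the weak form of \eqref{Pt}, and $u^t=tv+w_0^t$.

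For $\delta>0$ and nondegenerate contact the next estimate is contained in \cite[Theorem 1.1]{LLZ}. We need it also for $\delta=0$. As there, we first bound $w$ by a barrier and then rescale.

\begin{lemma}\label{grad}
For small $\delta\ge0$ and $t$ in a bounded set, $\|\nabla w^t_\delta\|_{L^\infty(\Omega)}\le C$.
\end{lemma}

\begin{proof}
Write $w=w^t_\delta$ and let $U$ be its value in the inclusions. Testing \eqref{weak} with $w-\varphi_0$ gives $\|w\|_{W^{1,2}}\le C$, and hence $|U|\le C$. Theorem \ref{reg}, applied to $tv_\delta+w$, then gives $|\nabla w|\le C(r)$ outside $\NN_\delta(r/2)$ for each fixed small $r$.

Differentiating $h_\delta s=x_N-f_2+\delta/2$ twice, we find
\[
h_\delta\nabla^2s+\nabla h\otimes\nabla s+\nabla s\otimes\nabla h=O(1).
\]
Since $\nabla h$ is horizontal, \eqref{An} gives $\nabla h\cdot A(n)=O(h)$. Therefore
\begin{equation}\label{D2s}
|\nabla^2s|\le Ch_\delta^{-3/2},\qquad |a(n):\nabla^2s|\le Ch_\delta^{-1}.
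\end{equation}
The same identity shows that $\Pi=h_\delta s(1-s)$ satisfies $|\nabla\Pi|\le C$ and $\nabla^2\Pi=-2\,n\otimes n/h_\delta+O(1)$. For $K>0$, \eqref{lipa} and \eqref{D2s} give
\[
\Delta_H(ts+K\Pi)\le\frac{C|t|+CK\sqrt{h_\delta}-cK}{h_\delta}
\]
where $\nabla(ts+K\Pi)\ne0$. The left side vanishes almost everywhere on the remaining set. We fix $r$ small and then $K$ large. For small $\delta$ the function $ts+K\Pi$ is then a supersolution in $\NN_\delta(r)$, and $|w-U|\le K\Pi$ on $\partial\NN_\delta(r)$. We test \eqref{weak} and the supersolution inequality with $(w-U-K\Pi)_+\mathbf 1_{\NN_\delta(r)}$. This is allowed for $\delta=0$ too, once $tS_0$ is subtracted from both fields. We obtain $w-U\le K\Pi$, and in the same way $U-w\le K\Pi$.

Finally let $x_0\in\NN_\delta(r/2)$ and $d=h_\delta(x_0')/4$. The ball $B_d(x_0)$ meets at most one face, and $h_\delta\asymp d$ in it. The function $z(y)=(w(x_0+dy)-U)/d$ is bounded, vanishes on the face, and solves
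\[
\dv\mathcal B(y,\nabla z)=-d\,t\,a(n):\nabla^2s,\qquad \mathcal B(y,\eta)=A(t\nabla s+\eta)-A(t\nabla s).
\]
By \eqref{D2s} and \eqref{lipa} the right side is bounded and $|\nabla_y\mathcal B|\le C\sqrt d\,|\eta|$. Theorem \ref{reg} gives $|\nabla w(x_0)|\le C$.
\end{proof}

Let $A'$ denote the first $N-1$ components of $A$. Lemma \ref{grad} and \eqref{An} yield
\begin{equation}\label{flux}
A(\nabla u^t)\cdot n=\frac th+O(1),\qquad |A'(\nabla u^t)|\le\frac C{\sqrt h}\qquad\text{in }\NN_0 .
\end{equation}

\begin{lemma}\label{lemR}
The limit \eqref{defR} exists, is continuous in $t$, and equals
\begin{equation}\label{Rvol}
\RR(t)=-\int_{\Omega_0}\big(A(\nabla u^t)-tS_0\big)\cdot\nabla v .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{flux} the integrand is $O(1/h)$ in the neck, so it is integrable. Apply the divergence theorem to $vA(\nabla u^t)$ in $\Omega_0\setminus\NN_0(r)$. The term on $\{|x'|=r\}$ is $O(r^{N-1})$ by \eqref{flux}, and \eqref{Rvol} follows. Next, let $E(t)=A(t\nabla v+\nabla w^{t_0}_0)-tS_0$. By \eqref{mon} and \eqref{weak},
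\[
\|\nabla w_0^t-\nabla w_0^{t_0}\|_{L^2}\le C\|E(t)-E(t_0)\|_{L^2},
\]
and the right side tends to $0$ as $t\to t_0$, by \eqref{S} and dominated convergence. Continuity of $\RR$ follows by dominated convergence in \eqref{Rvol}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}
Let $|t|\le M$ and $\delta>0$, and write $u=u^t$, $w=w^t_0$. A tilde denotes composition with $\Psi_\delta^{-1}$. For $\tilde\phi\in X_\delta+\R v_\delta$, let $[\phi]$ be its value in $D^1_\delta$ minus its value in $D^2_\delta$.

\medskip
\emph{Step 1: the transported solution.} We claim that, for all $\tilde\phi\in X_\delta+\R v_\delta$,
\begin{equation}\label{residual}
\Big|\int_\Omega A(\nabla\tilde u)\cdot\nabla\tilde\phi-[\phi]\big(\CC(\delta)t-\RR(t)\big)\Big|\le C\delta\sqrt{\CC(\delta)}\,\|\nabla\tilde\phi\|_{L^2}.
\end{equation}
The Jacobian of $\Psi_\delta$ is $J=1+\delta\partial_N\zeta$, and at corresponding points
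\[
\nabla\phi=\nabla\tilde\phi+\delta\,\partial_N\tilde\phi\,\nabla\zeta,\qquad \partial_N\phi=J\partial_N\tilde\phi .
\]
In the neck $J=h_\delta/h$ and $\nabla\zeta=n/h$. Hence $J\nabla v_\delta=\nabla v$ and, by Lemma \ref{grad}, $J\nabla\tilde w=\nabla w+O(\delta/h)$. In particular $\nabla\tilde w$ is bounded. Since $|w-U|\le Ch$ in the neck, $\tilde w$ is continuous across $\{x'=0\}$, and so $\tilde u=tv_\delta+\tilde w$ is Lipschitz.

By homogeneity and \eqref{mon}, $JA(\nabla\tilde u)=A(\nabla u)+O(\delta/h)$ in the neck. Using \eqref{flux} we obtain
\begin{align*}
JA(\nabla\tilde u)\cdot\nabla\tilde\phi
&=A(\nabla u)\cdot\nabla\phi-\frac{t\delta}{h^2}\,\partial_N\tilde\phi+O\Big(\frac\delta h\Big)|\nabla\tilde\phi|\\
&=\big(A(\nabla u)-tS_0\big)\cdot\nabla\phi+\frac t{h_\delta}\,\partial_N\phi+O\Big(\frac\delta h\Big)|\nabla\tilde\phi| .
\end{align*}
Outside the neck the left side is $A(\nabla u)\cdot\nabla\phi+O(\delta)|\nabla\tilde\phi|$. By density we may assume that $\tilde\phi$ is Lipschitz. Then all the terms are integrable, the first one on the right because the others are. We have $\int_{\NN_0}h_\delta^{-1}\partial_N\phi=[\phi]\CC(\delta)$ and
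\[
\int_{\NN_0}\frac\delta h|\nabla\tilde\phi|=\int_{\NN_\delta}\frac{\delta}{h_\delta}|\nabla\tilde\phi|\le\delta\sqrt{\CC(\delta)}\,\|\nabla\tilde\phi\|_{L^2},
\]
where the first integral is taken before the change of variables. Since $\CC(\delta)\ge c$, it remains to show that
\[
\int_{\Omega_0}\big(A(\nabla u)-tS_0\big)\cdot\nabla\phi=-[\phi]\,\RR(t).
\]
For $\phi=v$ this is \eqref{Rvol}. Suppose that $[\phi]=0$, and let $U'$ be the value of $\phi$ in the inclusions. Let $\eta_r$ vanish in $\NN_0(r)$, equal $1$ outside $\NN_0(2r)$, and depend only on $x'$ in the neck, with $|\nabla\eta_r|\le C/r$. We test \eqref{weak} with $U'+\eta_r(\phi-U')\in X_0$. By \eqref{flux} the term containing $\nabla\eta_r$ is at most $Cr^{-1}\int_{|x'|<2r}\sqrt h\,dx'\le Cr^{N-1}$. Letting $r\to0$ proves the claim.

\medskip
\emph{Step 2: the potential difference.} Choose $\tilde\phi=\tilde u-u_\delta$ and put $Z=\|\nabla\tilde\phi\|_{L^2}$. Then $[\phi]=t-t_\delta$, and $\int A(\nabla u_\delta)\cdot\nabla\tilde\phi=0$ by minimality. From \eqref{mon} and \eqref{residual},
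\[
(t-t_\delta)\big(\CC(\delta)t-\RR(t)\big)\ge Z\big(cZ-C\delta\sqrt{\CC(\delta)}\big).
\]
The Cauchy--Schwarz inequality on vertical segments gives $Z\ge|t-t_\delta|\sqrt{\CC(\delta)}$. Hence there is $C'$ such that $\CC(\delta)t-\RR(t)$ is nonzero and has the sign of $t-t_\delta$ whenever $|t|\le M$ and $|t-t_\delta|>C'\delta$. Since $|t_\delta|\le M-1$ and $\RR$ is continuous, \eqref{scalar} has a solution in $[-M,M]$. Every such solution satisfies $|T_\delta-t_\delta|\le C'\delta$.

\medskip
\emph{Step 3: the field.} Lemma \ref{grad} and $|\nabla v_\delta|\le C/\delta$ give $|\nabla u_\delta-T_\delta\nabla v_\delta|\le C$. For any fixed norm $\|\cdot\|$, \eqref{An} gives
\[
\frac{\|e_N\|}{\delta}\le\sup_{\NN_\delta}\|\nabla v_\delta\|\le\sup_{h\ge0}\frac{\|e_N\|+C\sqrt h}{\delta+h}\le\frac{\|e_N\|}\delta+C .
\]
This proves the formula for the maximum, for $H$ as well as for the original Euclidean norm. If $\RR_0=0$ we may take $T_\delta=0$, so the field is bounded. Conversely, suppose that $T_\delta/\delta$ is bounded along a sequence $\delta\to0$. Since $\delta\,\CC(\delta)\to0$, equation \eqref{scalar} gives $\RR_0=\lim\RR(T_\delta)=0$. \qed

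\section{The touching solution in a planar cusp}\label{sec5}
In this section the assumptions of Theorem \ref{thm2} are in force; in particular $u_0$ is not constant. We denote points by $(x,y)$ and study the right cusp $\NN^+(r)=\NN_0(r)\cap\{x>0\}$, where $h\asymp x^2$. The radius $r$ will be decreased finitely many times.

\begin{lemma}\label{turn}
There are $r>0$ and an integer $k\ge1$ such that $\nabla u_0\ne0$ in $\overline{\NN^+(r)}\setminus\{O\}$. There, the clockwise angle from $e_2$ to $\nabla u_0$ has a bounded continuous determination. Up to a fixed multiple of $\pi$, it equals $-\arctan f_2'$ on the lower face and $k\pi-\arctan f_1'$ on the upper face.
\end{lemma}

\begin{proof}
The angle is the argument of $W=\partial_yu_0+i\partial_xu_0$. By difference quotients $u_0\in W^{2,2}_{\rm loc}(\Omega_0)$, and $a(\nabla u_0):\nabla^2u_0=0$ almost everywhere. Hence $|\nabla^2u_0|^2\le-C\det\nabla^2u_0$, which says that $W$ is quasiregular. Since $\Omega_0$ is connected and $W\not\equiv0$, the zeros of $W$ in $\Omega_0$ are isolated.

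By the Sto\"{\i}low factorization \cite[Section 5.5]{AIM} and Carath\'eodory's theorem, $W=F\circ\Xi$ in the Jordan domain $\NN^+(r)$. Here $\Xi$ is an orientation preserving homeomorphism of $\overline{\NN^+(r)}$ onto the closed unit disc with $\Xi(O)=1$. The function $F\not\equiv0$ is holomorphic, bounded, and continuous up to the circle except possibly at $1$.

Choose a continuous function $\theta$ on the circle, with $|\theta|\le\pi/4$, which near $1$ equals $-\arctan f_j'$ at the image of each point of the face $y=f_j$. Let $\Gamma$ be a holomorphic function whose imaginary part is the Poisson integral of $\theta$. Since $|e^{-\Gamma}|\le\sqrt2\,\operatorname{Re}e^{-\Gamma}$, the function $G=e^{-\Gamma}F$ belongs to the Hardy space of exponent one. It is therefore the Poisson integral of its boundary values \cite[Theorem 3.1]{Duren}. On the faces $W$ is a real multiple of $1-if_j'$, so these values are real almost everywhere on an arc around $1$. Thus $\operatorname{Im}G$ vanishes continuously on that arc, and $G$ extends across it by reflection.

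Use a conformal coordinate $z$ in which the disc is the upper half plane and $1$ is the origin. The lower face corresponds to $z>0$. We have $G=z^kG_1(z)$ with $k\ge0$ and $G_1(0)\ne0$, where $G_1$ is real on the real axis near $0$. Hence $W\neq0$ inside the cusp near $O$, and
\[
\arg W=k\arg z+\operatorname{Im}\Gamma+\arg\big(G_1/G_1(0)\big)\pmod\pi .
\]
The right side is bounded and extends continuously to the faces, with the stated values. Near each point of a face close to $O$, it follows that $\partial_yu_0$ has a strict sign, and so does $u_0-U$. Hopf's lemma gives $\nabla u_0\ne0$ at that point. If $k$ were $0$, then $\partial_yu_0$ would not vanish on the vertical segments close to $O$. This is impossible, since $u_0=U$ at both ends.
\end{proof}

We put $k_+=k$. By Schauder theory, $u_0$ is $C^2$ in $\overline{\NN^+(r)}\setminus\{O\}$. From now on $\vt$ stands for $\vt(\nabla u_0)$, shifted by a multiple of $\beta$, and $\tau=\log H(\nabla u_0)$. By Lemma \ref{turn} and \eqref{normal}, $\vt$ is bounded, its values on the faces are $C^2$ functions of $x\in[0,r]$, and
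\begin{equation}\label{bv}
\vt=-f_2'+O(x^2)\ \text{ on }\{y=f_2\},\qquad \vt=k\beta-f_1'+O(x^2)\ \text{ on }\{y=f_1\}.
\end{equation}

\begin{lemma}\label{conj}
In $\NN^+(r)$ we have
\begin{equation}\label{CR}
a(\vt)\nabla\vt=\nabla^\perp\tau:=(-\tau_y,\tau_x),\qquad |\nabla\vt|+|\nabla\tau|\le\frac Ch .
\end{equation}
\end{lemma}

\begin{proof}
Let $R$ be the rotation by $\pi/2$ and $\xi=\nabla u_0$. The chain rule gives
\[
\nabla\vt=-\frac{\nabla^2u_0\,R\,\xi}{H(\xi)^2},\qquad \nabla\tau=\frac{\nabla^2u_0\,a\,\xi}{H(\xi)^2}.
\]
The matrix $Z=a\nabla^2u_0$ has zero trace, so $ZR=-RZ^T$. This is the identity in \eqref{CR}. It follows that $\vt$ is a bounded weak solution of $\dv(a(\vt)\nabla\vt)=0$ with $C^2$ data on the faces. Rescale by the local width $h$. The De Giorgi--Nash estimate makes $a(\vt)$ H\"older continuous, and the $C^{1,\sigma}$ estimates for linear equations \cite[Chapter 8]{GT} then bound the gradient.
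\end{proof}

A bar will denote the mean value on the vertical segment with abscissa $x$. By \eqref{CR}, $\tau=\bar\tau+O(1)$. Let $D=\partial_x+g\partial_y$ be the derivative at fixed $s$, so that $\bar\phi'=\overline{D\phi}$. We set
\[
\ell(x)=\int_x^{r_0}\frac1h=\frac1{\kappa x}+O(|\log x|),\qquad \varrho=\frac{f_1''(0)+f_2''(0)}{f_1''(0)-f_2''(0)} .
\]

\begin{proposition}\label{decay}
In $\NN^+(r)$ we have
\[
h\,|\nabla u_0|\asymp P(x):=x^{4\gamma-2k\mu\varrho}\,e^{-k\lambda\ell(x)} .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the profile across the gap.} Let $m=\alpha_{22}(\vt)$. Let $m_*$ be affine in $y$ and equal to $m$ on the faces, and put $z=m-m_*$. By \eqref{normal} we have $a_{22}=1$ and $a_{12}=0$ at $\vt\in\beta\mathbb Z$. Hence \eqref{bv} gives
\[
m_*=k\lambda s+O(x),\qquad \nabla m_*=\frac{k\lambda}h\,e_2+O\Big(\frac xh\Big).
\]
Notice that $x/h\in L^2(\NN^+(r))$. We claim that
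\begin{equation}\label{L2}
\nabla z,\quad z/h,\quad \vt_x\ \in L^2(\NN^+(r)).
\end{equation}
In this step integrals and norms refer to $\NN^+(r)\cap\{x>\epsilon\}$, and the constants do not depend on $\epsilon$. Put $\hat a=a/a_{22}$, so that $\hat a\nabla m=a\nabla\vt$ is divergence free. Since $z$ is bounded and vanishes on the faces, \eqref{CR} gives $\int\hat a\nabla m\cdot\nabla z=O(1)$. Therefore
\[
c\|\nabla z\|_{L^2}^2\le C+C\|\nabla z\|_{L^2}-k\lambda\int\frac{\hat a_{12}z_x+z_y}{h}.
\]
The term $z_y/h$ has zero integral. Define $q$ by $q(\alpha_{22}(\cdot))=\alpha_{12}(\cdot)$. Then $q'$ is bounded and Lipschitz, $q'(m)=\hat a_{12}$, and
\[
\hat a_{12}z_x=\partial_x\big(q(m)-q(m_*)\big)-\big(q'(m)-q'(m_*)\big)\partial_xm_* .
\]
We integrate by parts in the first term, noting that $q(m)-q(m_*)$ is $O(|z|)$ and vanishes on the faces. This gives
\[
\Big|\int\frac{\hat a_{12}z_x}h\Big|\le C+C\int\frac xh\,\frac{|z|}h\le C+C\|\nabla z\|_{L^2},
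\]
by the Poincar\'e inequality $\|z/h\|_{L^2}\le\|z_y\|_{L^2}$. Hence $\|\nabla z\|_{L^2}\le C$. Letting $\epsilon\to0$ proves \eqref{L2}, because $a_{22}\vt_x=z_x+\partial_xm_*$.

\emph{Step 2: the mean of $\tau$.} Write $\alpha_{12}$ for $\alpha_{12}(\vt)$. By \eqref{CR}, $\tau_x=\partial_x\alpha_{12}+m_y$ and $\tau_y=-a_{11}\vt_x-\partial_y\alpha_{12}$. Thus
\[
D(\tau-\alpha_{12})=m_y-2g\,\partial_y\alpha_{12}-g\,a_{11}\vt_x .
\]
We average this identity on vertical segments. From \eqref{bv} and $g_y=h'/h$ we get
\[
h\,\overline{m_y}=k\lambda-h'+O(x^2),\qquad h\,\overline{g\,\partial_y\alpha_{12}}=k\mu f_1'-h'\,\overline{\alpha_{12}}+O(x^2).
\]
Since $\alpha(\cdot+\beta)=\alpha+\alpha(\beta)$, we have
\[
\int_0^1q(k\lambda s)\,ds=\frac1{k\lambda}\int_0^{k\beta}\alpha_{12}\,a_{22}\,d\vt=\frac{k\mu}2+\gamma ,
\]
and so $\overline{\alpha_{12}}=k\mu/2+\gamma+O(x+\overline{|z|})$. By \eqref{L2} and the Cauchy--Schwarz inequality, the functions $x\,\overline{|z|}/h$ and $x\,\overline{|\vt_x|}$ belong to $L^1(0,r)$. Hence, up to a term in $L^1(0,r)$,
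\[
(\bar\tau-\overline{\alpha_{12}})'=\frac{k\lambda}h-k\mu\,\frac{f_1'+f_2'}h+(2\gamma-1)\frac{h'}h .
\]
Now $\overline{\alpha_{12}}$ is bounded, $(f_1'+f_2')/h=2\varrho/x+O(1)$ and $h'/h=2/x+O(1)$. Integration gives $\bar\tau+\log h=\log P+O(1)$.
\end{proof}

The map $(x,y)\mapsto(-x,-y)$ preserves the equation and exchanges the two cusps. It replaces $f_1(x),f_2(x)$ by $-f_2(-x),-f_1(-x)$. Hence the results of this section hold in the left cusp, with an integer $k_-\ge1$, the same $\kappa$, and $-\varrho$ in place of $\varrho$.

\section{Proof of Theorem \ref{thm2}}\label{sec6}
We begin with a lemma, valid for every $N$, which computes $\RR(t)$ from an approximation $u_0+t\psi$ of $u^t$.

\begin{lemma}\label{pert}
Let $0<|t|\le1$ and let $\psi-v\in X_0$ be Lipschitz. Let $E\subset\Omega_0$ be a measurable set on which $\nabla u_0\ne0$ and $|t\nabla\psi|\le C|\nabla u_0|$. Define
\[
\begin{array}{lll}
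Y=a(\nabla u_0)\nabla\psi,&\omega=|t\nabla\psi|/|\nabla u_0|&\text{in }E,\\[2pt]
Y=A(\nabla\psi),&\omega=\min\{1,|\nabla u_0|/|t\nabla\psi|\}&\text{in }\Omega_0\setminus E,
\end{array}
\]
with $\omega=0$ where $\nabla\psi=0$. Assume that $\int\omega|\nabla\psi|^2\le K^2$, and that $|\int Y\cdot\nabla\phi|\le K\|\nabla\phi\|_{L^2}$ for all Lipschitz $\phi\in X_0$. Then
\[
\RR_0-\RR(t)=t\int_{\Omega_0}\big(Y\cdot\nabla\psi-\mathbf 1_{\NN_0}h^{-2}\big)+O(K^2|t|).
\]
\end{lemma}

\begin{proof}
Since $1/h\in L^1(\NN_0)$, \eqref{weak} shows that $A(\nabla u^t)$ and $A(\nabla u_0)$ are orthogonal to the gradient of every Lipschitz element of $X_0$. By Lemma \ref{grad}, $\phi=u^t-u_0-t\psi$ is such an element. Put $\xi=\nabla u_0+t\nabla\psi$ and $a^*=\int_0^1a(\xi+\rho\nabla\phi)\,d\rho$. We use \eqref{taylor} and \eqref{lipa}, with base point $\nabla u_0$ in $E$ and $t\nabla\psi$ outside $E$, to obtain
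\begin{align*}
|A(\xi)-A(\nabla u_0)-tY|&\le C|t|\,\omega|\nabla\psi|,\\
|a^*\nabla\psi-Y|&\le C\omega|\nabla\psi|+C|\nabla\phi|/|t| .
\end{align*}
Since $\omega\le C$, the first bound and \eqref{mon} give
\[
c\|\nabla\phi\|_{L^2}^2\le\int\big(A(\nabla u^t)-A(\xi)\big)\cdot\nabla\phi=\int\big(A(\nabla u_0)-A(\xi)\big)\cdot\nabla\phi\le CK|t|\,\|\nabla\phi\|_{L^2}.
\]
Thus $\|\nabla\phi\|_{L^2}\le CK|t|$. By \eqref{Rvol} and orthogonality to $\nabla(\psi-v)$,
\[
\RR_0-\RR(t)=\int\Big\{\big(A(\nabla u^t)-A(\nabla u_0)\big)\cdot\nabla\psi-t\,\mathbf 1_{\NN_0}h^{-2}\Big\}.
\]
As $A(\nabla u^t)-A(\xi)=a^*\nabla\phi$, the first term in the integrand equals
\[
tY\cdot\nabla\psi+Y\cdot\nabla\phi+O\big(\omega|\nabla\psi||\nabla\phi|+|\nabla\phi|^2/|t|+|t|\,\omega|\nabla\psi|^2\big).
\]
All the terms after the first have integral $O(K^2|t|)$.
\end{proof}

\begin{proposition}\label{Rexp}
Under the assumptions of Theorem \ref{thm2}, as $t\to0$,
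\[
\RR(t)=\RR_0-\Big(\frac1{k_+}+\frac1{k_-}\Big)\,t\,\big(b_1L+b_2\log L\big)+O(|t|),\qquad L=\log\frac1{|t|}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: choice of $\psi$ and $E$.} We work in the right cusp, with $k=k_+$ and $r$ so small that $P'/P\ge c/h$ in $(0,r)$. Define $x_t$ by $P(x_t)=|t|$. Then $x_t\asymp1/L$, and
\begin{equation}\label{xt}
\ell(x_t)=\frac{L-(4\gamma-2k\mu\varrho)\log L}{k\lambda}+O(1),\qquad \bar\tau(x_t)=-L+2\log L+O(1).
\end{equation}
Let $\vt_*$ be affine in $y$, equal to $\vt$ on the lower face and to $\vt-k\beta$ on the upper face. By \eqref{bv},
\[
\partial_s\vt_*=-h'+O(x^2),\qquad D\vt_*=O(1),\qquad |\nabla\vt_*|\le Cx/h .
\]
In particular $\nabla\vt_*\in L^2$. We put $E^+=\NN_0\cap\{x_t<x<r/2\}$ and
\[
\psi=v+\eta(x)\Big(\frac{\vt-\vt_*}{k\beta}-v\Big)\quad\text{in }\NN^+(r).
\]
Here $0\le\eta\le1$ equals $1$ on $[x_t,r/2]$, vanishes outside $[x_t-h(x_t),r]$, and satisfies $|\eta'|\le C/h$. In the left cusp we define $E^-$ and $1-\psi$ by the same construction after the point reflection. We set $\psi=v$ elsewhere, and $E=E^+\cup E^-$. By \eqref{CR}, $|\nabla\psi|\le C/h$ in the neck.

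\emph{Step 2: Lemma \ref{pert} applies with $K\le C$.} By Proposition \ref{decay}, $\omega\le C|t|/P\le C$ in $E^+$, and $\omega|\nabla\psi|^2\le CP/(|t|h^2)$ for $0<x<x_t$. Since $1/h\le CP'/P$,
\[
\int_{x_t}^{r}\frac{|t|}{P}\frac{dx}h+\int_0^{x_t}\frac P{|t|}\frac{dx}h\le C .
\]
The same holds on the left, and so $\int\omega|\nabla\psi|^2\le C$.

The part of the neck outside $E$ where $\psi\ne v$ contributes $O(1)$ to $\int h^{-2}$. Hence \eqref{An} and \eqref{S} give
\begin{equation}\label{offE}
\|Y-S_0\|_{L^2(\Omega_0\setminus E)}\le C,\qquad \int_{\Omega_0\setminus E}\big|Y\cdot\nabla\psi-\mathbf 1_{\NN_0}h^{-2}\big|\le C .
\end{equation}
Let $\phi\in X_0$ be Lipschitz, with value $U'$ in the inclusions. Then $S_0\cdot\nabla\phi$ has zero integral on $\Omega_0\setminus E$. In $E^+$, \eqref{CR} gives $k\beta Y=\nabla^\perp\tau-a\nabla\vt_*$, and the last term is bounded in $L^2$. By the divergence theorem, $\int_{E^+}\nabla^\perp\tau\cdot\nabla\phi$ reduces to two integrals over the vertical ends of $E^+$. Each is at most $Ch^{-1}\int|\phi-U'|\,dy$. This is bounded by $C\|\nabla\phi\|_{L^2}$, by the trace and Poincar\'e inequalities on a piece of the cusp of length $h$, which are scale invariant in the plane. Thus $K\le C$.

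\emph{Step 3: the main term.} By \eqref{CR} and $\nabla\vt_*\in L^2$,
\[
(k\beta)^2\int_{E^+}Y\cdot\nabla\psi=\int_{E^+}\nabla^\perp\tau\cdot\nabla(\vt-\vt_*)-\int_{E^+}\nabla^\perp\tau\cdot\nabla\vt_*+O(1).
\]
For any $\phi$ we have $\nabla^\perp\tau\cdot\nabla\phi\,dx\,dy=(D\tau\,\partial_s\phi-\partial_s\tau\,D\phi)\,dx\,ds$. The function $\vt-\vt_*$ equals $0$ and $k\beta$ on the two faces, and its $s$-derivative is bounded. By Stokes' theorem and $\tau=\bar\tau+O(1)$, the first integral on the right is $-k\beta\,\bar\tau(x_t)+O(1)$.

For the second integral we use $\partial_s\tau=O(1)$, $D\tau=O(1/h)$ and the properties of $\vt_*$. Since $\bar\tau=-k\lambda/(\kappa x)+O(|\log x|)$, we find
\[
-\int_{E^+}\nabla^\perp\tau\cdot\nabla\vt_*=\int_{x_t}^{r/2}h'\bar\tau'+O(1)=-\int_{x_t}^{r/2}h''\bar\tau+O(1)=2k\lambda\log L+O(1).
\]
Finally, $\int_{E^+}h^{-2}=\ell(x_t)+O(1)$. Inserting \eqref{xt}, we obtain
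\begin{align*}
\int_{E^+}\big(Y\cdot\nabla\psi-h^{-2}\big)
&=\frac{L-2\log L}{k\beta}+\frac{2\lambda\log L}{k\beta^2}-\frac{L-(4\gamma-2k\mu\varrho)\log L}{k\lambda}+O(1)\\
&=\frac{b_1L+b_2\log L}{k_+}-\frac{2\mu\varrho}\lambda\log L+O(1).
\end{align*}
The set $E^-$ gives the same expression with $k_-$ and $-\varrho$, so the terms containing $\varrho$ cancel. We conclude by \eqref{offE} and Lemma \ref{pert}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Appendix \ref{app}, $\CC(\delta)=\pi/\sqrt{\kappa\delta}+o(|\log\delta|)$, and the error is $O(1)$ for $C^{3,\sigma}$ inclusions. This gives the statements about $1/(\delta\,\CC(\delta))$. Since $\RR$ is continuous and $\RR_0\ne0$, equation \eqref{scalar} gives $|T_\delta|\asymp\sqrt\delta$. Proposition \ref{Rexp} then turns \eqref{scalar} into
\[
T_\delta=\frac{\RR_0}{\CC(\delta)+\Lambda+O(1)},\qquad \Lambda=\Big(\frac1{k_+}+\frac1{k_-}\Big)\Big(\frac{b_1}2\log\frac1\delta+b_2\log\log\frac1\delta\Big).
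\]
As $\CC(\delta)^{-2}=\kappa\delta/\pi^2+O(\delta^{3/2}|\log\delta|)$, we get
\[
\frac{|T_\delta|}{|\RR_0|}=\frac1{\CC(\delta)}-\frac{\kappa\delta}{\pi^2}\Lambda+O(\delta).
\]
The assertion follows from Theorem \ref{thm1}.
\end{proof}

\section{Proof of Corollary \ref{cor}}\label{sec7}
\emph{The case $N=3$.} We first recall the exponential decay of $\nabla u_0$ (compare \cite[Lemma 2.1]{DYZ}). Since $h\asymp|x'|^2$, the function $z=e^{-\epsilon/|x'|}(1+s(1-s))$ satisfies
\[
\nabla^2z=e^{-\epsilon/|x'|}h^{-2}\big(-2\,n\otimes n+O(\epsilon+|x'|)\big).
\]
It is therefore a supersolution in $\NN_0(r)$ for small $\epsilon$ and $r$. Comparison gives $|u_0-U|\le Cz$, and Theorem \ref{reg} gives $h|\nabla u_0|\le Ce^{-c/|x'|}$.

Apply Lemma \ref{pert} with $\psi=v$ and $E=\emptyset$. For small $t$,
\[
\int\omega|\nabla v|^2\le C+C\int_{|x'|<r_0}\min\Big\{1,\frac{e^{-c/|x'|}}{|t|}\Big\}\frac{dx'}{|x'|^2}\le C\log\log\frac1{|t|}.
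\]
Together with \eqref{An} and \eqref{S}, this gives $\RR(t)=\RR_0+O(|t|\log\log(1/|t|))$. Moreover $\CC(\delta)=2\pi(\det Q)^{-1/2}|\log\delta|+O(1)$. Hence $|T_\delta|\asymp|\log\delta|^{-1}$, and the formula follows from \eqref{scalar}.

\medskip
\emph{The case $N\ge4$.} Now $\CC(0)<\infty$ and $v\in W^{1,2}(\Omega)$. By \eqref{Rvol},
\[
G(t):=\CC(0)t-\RR(t)=\int A(\nabla u^t)\cdot\nabla v .
\]
Since $u^t-u^{t'}-(t-t')v\in X_0$, \eqref{mon} gives
\[
(t-t')\big(G(t)-G(t')\big)\ge c\|\nabla u^t-\nabla u^{t'}\|_{L^2}^2\ge c\,\CC(0)(t-t')^2 .
\]
So $G$ has exactly one zero $T_0$, and $T_0\ne0$ because $G(0)=-\RR_0$.

We show that $G$ is differentiable at $T_0$. Let $\xi=\nabla u^{T_0}$ and
\[
\mathcal B_\epsilon(x,\eta)=\frac{A(\xi+\epsilon\eta)-A(\xi)}\epsilon,\qquad z_\epsilon=\frac{u^{T_0+\epsilon}-u^{T_0}}\epsilon\in v+X_0 .
\]
The fields $\mathcal B_\epsilon$ satisfy \eqref{mon} uniformly, and $\int\mathcal B_\epsilon(x,\nabla z_\epsilon)\cdot\nabla\phi=0$ for $\phi\in X_0$. As $\epsilon\to0$ they converge pointwise to the field $\mathcal B_0$ which equals $a(\xi)\eta$ where $\xi\ne0$ and $A(\eta)$ where $\xi=0$. Let $z_0\in v+X_0$ solve the limit problem. Then
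\[
\|\nabla z_\epsilon-\nabla z_0\|_{L^2}\le C\|\mathcal B_\epsilon(\cdot,\nabla z_0)-\mathcal B_0(\cdot,\nabla z_0)\|_{L^2}\to0 .
\]
Hence $\mathcal K=G'(T_0)=\int\mathcal B_0(x,\nabla z_0)\cdot\nabla v$ exists, and it is positive by the monotonicity above.

Equation \eqref{scalar} reads $G(T_\delta)=(\CC(0)-\CC(\delta))T_\delta$. Therefore $T_\delta\to T_0$ and
\[
T_\delta-T_0=\Big(\frac{T_0}{\mathcal K}+o(1)\Big)\int_{|x'|<r_0}\frac{\delta\,dx'}{h(h+\delta)} .
\]
In polar coordinates for $(Q/2)^{1/2}x'$, the last integral is asymptotic to $2^{5/2}\pi^2\sqrt{\delta/\det Q}$ for $N=4$ and to $4\pi^2\delta|\log\delta|/\sqrt{\det Q}$ for $N=5$. It is $O(\delta)$ for $N\ge6$. We conclude by Theorem \ref{thm1}. \qed

\appendix
\section{Two computations in the plane}\label{app}
\emph{The gap integral.} Write $h=\kappa x^2+\kappa_3x^3+\rho(x)$, where $\rho=o(|x|^3)$. Then
\[
\frac1{\delta+h}=\frac1{\delta+\kappa x^2}-\frac{\kappa_3x^3+\rho(x)}{(\delta+\kappa x^2)^2}+O(1).
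\]
The first term has integral $\pi/\sqrt{\kappa\delta}+O(1)$ on $(-r_0,r_0)$, and the cubic term is odd. The term containing $\rho$ contributes $o(|\log\delta|)$. It contributes $O(1)$ if $\rho=O(|x|^{3+\sigma})$.

\medskip
\emph{An example.} For small $|\epsilon|$ the norm given by
\[
H(\xi)^2=|\xi|^2+2\epsilon\,\xi_1^2\xi_2^2/|\xi|^2
\]
satisfies our assumptions and \eqref{normal}. At $\xi=(\sin\theta,\cos\theta)$,
\[
a_{22}=1+\epsilon(2\sin^4\theta-8\sin^4\theta\cos^2\theta),\qquad a_{12}=\epsilon\sin^32\theta,\qquad d\vt=(1+O(\epsilon))\,d\theta .
\]
Hence $\beta=\pi+O(\epsilon)$, $\lambda-\beta=\pi\epsilon/4+O(\epsilon^2)$, $\mu=0$, and
\[
\gamma=\frac\epsilon\pi\int_0^\pi(\pi-\theta)\sin^32\theta\,d\theta+O(\epsilon^2)=\frac\epsilon3+O(\epsilon^2).
\]
By \eqref{b12},
\[
b_1=\frac{\epsilon}{4\pi}+O(\epsilon^2),\qquad b_2=\frac{11\epsilon}{6\pi}+O(\epsilon^2).
\]
So both logarithmic terms of Theorem \ref{thm2} occur, with either sign, for smooth norms arbitrarily close to the Euclidean one.

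\end{document}
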